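\documentclass[english]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{babel}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sg}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\Div}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\numberwithin{equation}{section}

\title{Degenerate Cahn-Hilliard limit of a Keller-Segel model:\\ a short proof by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Elbar, Perthame and Poulain proved that a generalized Keller-Segel system converges to the degenerate Cahn-Hilliard equation when its relaxation parameter vanishes. The delicate term is the growth rate, which is a nonlinear function of a weakly convergent chemical potential. We give a short proof of their theorem. One bounded test function and a monotonicity argument show that the chemical potential converges almost everywhere on the set where the density is positive. The Aubin-Lions lemma, applied once to the density, is the only compactness in time that we need, and all dimensions are treated together. As a consequence the growth term, previously identified for $d\le4$, is identified in every dimension.
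\end{abstract}
\vskip .7cm

\noindent{\makebox[1in]\hrulefill}\newline
2010 \textit{Mathematics Subject Classification.} 35B40; 35B45; 35K65; 35Q92
\newline\textit{Keywords and phrases.} Degenerate Cahn-Hilliard equation; Keller-Segel system; Relaxation limit; Monotonicity method

\section{Introduction}

Cahn-Hilliard equations with degenerate mobility describe tissues that move under pressure and surface tension. They are of fourth order, and it is useful to approximate them by second order systems. Let $\Omega\subset\R^d$, $d\ge1$, be a smooth bounded domain and fix $\delta>0$. In \cite{EPP}, Elbar, Perthame and Poulain consider the Generalized Keller-Segel (GKS) system
\begin{align}
\p_t n-\frac{\delta}{2\sg}\Delta n^2+\frac\delta\sg\Div(n\nabla w)&=nG\Big(\frac\delta\sg(n-w)\Big), &&\text{in }(0,\infty)\times\Omega,\label{KS1}\\
-\sg\Delta w+\frac\sg\delta w^\gamma+w&=n, &&\text{in }(0,\infty)\times\Omega.\label{KS2}
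\end{align}
In terms of the chemical potential $\mu=\frac\delta\sg(n-w)$, it becomes the Relaxed Cahn-Hilliard (RCH) system
\begin{gather}
\p_t n-\Div(n\nabla\mu)=nG(\mu),\label{RCH1}\\
\mu=w^\gamma-\delta\Delta w,\qquad n=w+\frac\sg\delta\mu.\label{RCH2}
\end{gather}
They prove that the limit $\sg\to0$ is the Degenerate Cahn-Hilliard (DCH) equation
\begin{equation}\label{DCH}
\p_t n-\Div(n\nabla\mu)=nG(\mu),\qquad \mu=n^\gamma-\delta\Delta n.
\end{equation}
Our purpose is to give a simpler proof of this result.

The setting is that of \cite{EPP}. With $\nu$ the outer normal, the boundary conditions are $n\,\p_\nu\mu=\p_\nu w=0$, and the data satisfy
\begin{gather}
n(0)=n^0\in H^1(\Omega),\qquad 0\le n^0\le1,\qquad \gamma>1,\label{as1}\\
G\in C(\R;\R),\qquad M:=\sup_{\mu\in\R}(1+|\mu|)|G(\mu)|<\infty.\label{as2}
\end{gather}
We write $\Omega_T=(0,T)\times\Omega$. The energy, the entropy and the entropy dissipation are
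\begin{gather*}
\mathcal E=\int_\Omega\frac{w^{\gamma+1}}{\gamma+1}+\frac\delta2|\nabla w|^2+\frac{\sg}{2\delta}\mu^2,\qquad \Phi=\int_\Omega n\log n,\\
\mathcal D=\int_\Omega\delta|\Delta w|^2+\gamma w^{\gamma-1}|\nabla w|^2+\frac\sg\delta|\nabla\mu|^2 .
\end{gather*}
For smooth positive solutions, \eqref{RCH2} gives $\frac{d}{dt}\mathcal E=\int_\Omega\mu\,\p_tn$ and $\mathcal D=\int_\Omega\nabla n\cdot\nabla\mu$. Multiplying \eqref{RCH1} by $\mu$ and by $1+\log n$ then gives equality in
\begin{align}
\mathcal E(t)+\int_{\Omega_t}n|\nabla\mu|^2&\le\mathcal E(0)+\int_{\Omega_t}n\mu G(\mu),\label{energy}\\
\Phi(t)+\int_0^t\mathcal D&\le\Phi(0)+\int_{\Omega_t}n(1+\log n)G(\mu).\label{entropy}
\end{align}
Here $\mathcal E(0)$ is computed from the solution of \eqref{KS2} with $n=n^0$. For weak solutions, these two inequalities are part of the definition.

\paragraph{Previous works and method}
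Combining an energy and an entropy to solve degenerate fourth order equations goes back to Bernis and Friedman \cite{BF} and, for the Cahn-Hilliard equation, to Elliott and Garcke \cite{EG}. The relaxation was introduced by Perthame and Poulain \cite{PP}, who passed to the limit with a single-well potential and no source. Cavaterra, Fornoni, Grasselli and Perthame \cite{CFGP} have extended that analysis to a tumor model in dimensions $2$ and $3$. Their source is affine in $\mu$, so that weak convergence of $\mu$ suffices.

With a nonlinear rate $G(\mu)$, one needs pointwise convergence of $\mu_\sg$ on the set $\{n>0\}$. In \cite{EPP} this is deduced from the compactness of the product of the density and the potential, by the Fr\'echet-Kolmogorov theorem. Translations in space are controlled only for $d\le4$. Translations in time are handled by mollification, and rely on a first argument of the same kind for $\nabla w_\sg$.

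We do not estimate any translation. The difference $\mu_\sg-\mu$ is the sum of a function that tends to zero in $L^1$ and of the divergence of a field that tends to zero in $L^2$. We test it against
\[
\min(n_\sg,1)\tanh\mu_\sg .
\]
This function is bounded, and its gradient is bounded in $L^2$ by the two dissipations. Since $\tanh$ is strictly increasing, pointwise convergence follows in a few lines and in any dimension.

Deducing almost everywhere convergence from strict monotonicity is a classical device of Leray and Lions \cite{LL}, which Boccardo and Murat \cite{BM} combined with bounded test functions. What we add is its use for the chemical potential, with the weight $\min(n_\sg,1)$ absorbing the degeneracy. From \cite{EPP} we keep the a priori estimates, the splitting $n_\sg=w_\sg+\frac\sg\delta\mu_\sg$ in the flux, and the fact that $\sqrt\sg\mu_\sg\to0$. All of these are proved below.

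\paragraph{Contents of the paper}
Section~\ref{sec:main} begins with the weak formulations and the theorem. Remark~\ref{rem:q} compares it with the statement in \cite{EPP}, where one exponent appears to be misprinted. The uniform bounds are derived in Section~\ref{sec:bounds} and the limit is taken in Section~\ref{sec:limit}. The incompressible limit $\gamma\to\infty$, a separate result of \cite{EPP}, is not considered.

\section{From the GKS to the DCH system \texorpdfstring{($\sg\to0$)}{}}\label{sec:main}

We call $(n,\mu)$ a \emph{weak solution of the RCH system} if the following holds for every $T>0$. The functions $n,\mu$ belong to $L^2(0,T;H^1(\Omega))$ and $w$ to $L^2(0,T;H^2(\Omega))$, with $n,w\ge0$ and $\p_\nu w=0$. Equations \eqref{RCH2} hold a.e., Inequalities \eqref{energy}--\eqref{entropy} hold for a.e.\ $t$, and
\begin{equation}\label{weakRCH}
-\int_{\Omega_T}n\,\p_t\chi-\int_\Omega n^0\chi(0)=\int_{\Omega_T}-n\nabla\mu\cdot\nabla\chi+nG(\mu)\chi
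\end{equation}
for all $\chi\in C^1([0,T]\times\overline\Omega)$ with $\chi(T)=0$. The convergence theorem of \cite{EPP} concerns such solutions, which are constructed in Section~4 of that paper. The construction plays no role here.

Following \cite{EPP}, the DCH equation is written in the three forms
\begin{align}
\int_0^T\langle\chi,\p_tn\rangle&=\int_{\Omega_T}\mu(\nabla n\cdot\nabla\chi+n\Delta\chi)+nG(\mu)\chi\label{W1}\\
&=\int_{\Omega_T}\frac{\gamma}{\gamma+1}n^{\gamma+1}\Delta\chi-\delta\Delta n(\nabla n\cdot\nabla\chi+n\Delta\chi)+nG(\mu)\chi\label{W2}\\
&=\int_{\Omega_T}\Big[\frac{\gamma}{\gamma+1}n^{\gamma+1}-\delta n\Delta n-\frac\delta2|\nabla n|^2\Big]\Delta\chi+\delta D^2\chi\nabla n\cdot\nabla n+nG(\mu)\chi,\label{W3}
\end{align}
for all $\chi\in L^\infty(0,T;W^{2,\infty}(\Omega))$ with $\p_\nu\chi=0$. The initial condition means that
\begin{equation}\label{W0}
\int_0^T\langle\chi,\p_tn\rangle=-\int_{\Omega_T}n\,\p_t\chi-\int_\Omega n^0\chi(0)
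\end{equation}
for all $\chi\in C^1([0,T]\times\overline\Omega)$ with $\chi(T)=0$.

Let $s=2$ if $d=1$, let $s\in(2,\infty)$ be arbitrary if $d=2$, and let $s=\frac{4d}{d+2}$ if $d\ge3$. We set
\[
X=L^4(0,T;W^{1,s}(\Omega)),\qquad m=\frac{\gamma+1}{\gamma}\in(1,2),\qquad
q=\begin{cases}2&\text{if }d\le2,\\ \min\big(2,\frac{dm}{d-2}\big)&\text{if }d\ge3.\end{cases}
\]

\begin{thm}[The limit $\sg\to0$]\label{thm}
Let $d\ge1$ and assume \eqref{as1}--\eqref{as2}. Let $(n_\sg,\mu_\sg)$ be weak solutions of the RCH system for a sequence $\sg\to0$. There are a subsequence and a function $n\ge0$ such that, with $\mu:=n^\gamma-\delta\Delta n$, the following holds for all $T>0$.
\begin{enumerate}
\item[(i)] We have $n_\sg\to n$ and $w_\sg\to n$ strongly in $L^2(0,T;H^1(\Omega))$. Moreover $\mu_\sg\to\mu$ weakly in $L^m(\Omega_T)$ and a.e.\ in $\{n>0\}$.
\item[(ii)] The limit satisfies $\p_\nu n=0$ and
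\begin{gather*}
n\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2(\Omega)),\qquad \p_tn\in X',\\
\mu\in L^2(0,T;L^m(\Omega))\cap L^m(0,T;L^q(\Omega)).
\end{gather*}
In particular, if $d\le4$, then $q=2$ and $\mu(t)\in L^2(\Omega)$ for a.e.\ $t$.
\item[(iii)] The products $\mu n$ and $\mu\nabla n$ are integrable on $\Omega_T$, and $(n,\mu)$ solves \eqref{DCH} in the sense of \eqref{W1}--\eqref{W0}.
\end{enumerate}
\end{thm}

\begin{remark}\label{rem:q}
In \cite[Theorem 2.1]{EPP}, the form \eqref{W1} and the identification of the growth rate as $G(\mu)$ are obtained for $d\le4$. Here they hold for every $d$.

That theorem is printed with $\frac{dm}{d-2}$ in place of $q$. We read it with $q$, because this is the exponent stated and proved in \cite[Proposition 2.2]{EPP}, and because $\frac{dm}{d-2}$ is not a Lebesgue exponent for $d\le2$. For $d\ge3$, our proof gives the exponent $\frac{dm}{d-2}$ for the pressure $n^\gamma$, but we do not claim it for $\Delta n$ when it exceeds $2$. In general the energy and entropy bounds cannot give it. Indeed, let $d=3$, $0\in\Omega$, and $n_\ell(x)=\ell\phi(x/\ell)$ with $\phi\in C_c^\infty(\R^3)$ nonnegative and nonzero. Set $\mu_\ell=n_\ell^\gamma-\delta\Delta n_\ell$. As $\ell\to0$, the quantities $\|n_\ell\|_{L^\infty}$, $\|n_\ell\|_{H^2}$ and $\int_\Omega n_\ell|\nabla\mu_\ell|^2$ stay bounded, while $\|\mu_\ell\|_{L^{3m}}$ is of order $\ell^{1/m-1}\to\infty$.
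\end{remark}

We now prove the theorem. By a diagonal argument it is enough to work with a fixed $T$, and we may assume $\sg\le\delta$. Constants $C$ do not depend on $\sg$.

\subsection{A priori estimates}\label{sec:bounds}

We use the notation
\[
v_\sg=w_\sg^{(\gamma+1)/2},\qquad V=L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega)).
\]

\begin{proposition}[Uniform bounds]\label{prop:bounds}
We have
\begin{gather}
\|w_\sg\|_{L^\infty(0,T;H^1)}+\|w_\sg\|_{L^2(0,T;H^2)}+\|v_\sg\|_V+\|\sqrt\sg\mu_\sg\|_V+\|\sqrt{n_\sg}\,\nabla\mu_\sg\|_{L^2(\Omega_T)}\le C,\label{B1}\\
\|n_\sg\|_{L^2(0,T;H^1)}+\|\p_tn_\sg\|_{X'}\le C.\label{B2}
\end{gather}
Moreover $n_\sg$ satisfies \eqref{W0}, and for all $\chi\in X$,
\begin{equation}\label{weakX}
\int_0^T\langle\chi,\p_tn_\sg\rangle=\int_{\Omega_T}-n_\sg\nabla\mu_\sg\cdot\nabla\chi+n_\sg G(\mu_\sg)\chi .
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $\sg$. Taking $\chi=\chi(t)$ in \eqref{weakRCH} gives $\int_\Omega n(t)\le e^{Mt}|\Omega|$. By \eqref{as2}, the last term of \eqref{energy} is therefore bounded. Equation \eqref{KS2} at $t=0$ is the Euler-Lagrange equation of the convex functional
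\[
u\mapsto\int_\Omega\frac{\max(u,0)^{\gamma+1}}{\gamma+1}+\frac\delta2|\nabla u|^2+\frac{\delta}{2\sg}(n^0-u)^2,
\]
and $\mathcal E(0)$ is its minimum. The choice $u=n^0$ shows that $\mathcal E(0)\le C$. Hence $\mathcal E(t)\le C$ and $\int_{\Omega_T}n|\nabla\mu|^2\le C$. In particular $w$ and $n=w+\frac\sg\delta\mu$ are bounded in $L^\infty(0,T;L^2(\Omega))$.

Since $n|1+\log n|\le C(1+n^2)$ and $-|\Omega|\le\Phi(t)$, $\Phi(0)\le0$, Inequality \eqref{entropy} gives $\int_0^T\mathcal D\le C$. The bounds on $\mathcal E$ and $\mathcal D$ yield \eqref{B1}, in view of the identity $|\nabla v|^2=\frac{(\gamma+1)^2}{4}w^{\gamma-1}|\nabla w|^2$ and of the estimate $\|w\|_{H^2}\le C(\|\Delta w\|_{L^2}+\|w\|_{L^2})$ for the Neumann problem. The bound on $n=w+\frac\sg\delta\mu$ in \eqref{B2} follows.

Finally, $s$ is chosen so that $H^1(\Omega)\subset L^r(\Omega)$ for $r=\frac{s}{s-2}\in(1,\infty]$. Since $\frac1{2r}+\frac12+\frac1s=1$, H\"older's inequality bounds the right-hand side of \eqref{weakRCH} by
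\[
\|n\|_{L^2(0,T;L^r)}^{1/2}\|\sqrt n\,\nabla\mu\|_{L^2(\Omega_T)}\|\nabla\chi\|_{L^4(0,T;L^s)}+M\|n\|_{L^2(\Omega_T)}\|\chi\|_{L^2(\Omega_T)}\le C\|\chi\|_X .
\]
The test functions of \eqref{weakRCH} are dense in $X$, and the remaining claims follow.
\end{proof}

\subsection{Convergence \texorpdfstring{$\sg\to0$}{}}\label{sec:limit}

We use two standard facts. The first is the Aubin-Lions lemma \cite[Corollary 4]{Simon}: a sequence that is bounded in $L^2(0,T;H^1(\Omega))$, with time derivatives bounded in $X'=L^{4/3}(0,T;W^{1,s}(\Omega)')$, is relatively compact in $L^2(\Omega_T)$. The second is that
\begin{equation}\label{vitali}
\text{a bounded sequence of $V$ that converges in measure converges in $L^2(\Omega_T)$.}
\end{equation}
To see this, take $\rho>2$ such that $H^1(\Omega)\subset L^\rho(\Omega)$. Then $\int_\Omega|f|^{4-4/\rho}\le\|f\|_{L^\rho}^2\|f\|_{L^2}^{2-4/\rho}$, so the sequence is bounded in $L^{4-4/\rho}(\Omega_T)$ with $4-4/\rho>2$, and Vitali's theorem applies.

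\begin{proposition}[Convergences]\label{prop:conv}
There is a nonnegative $n\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2(\Omega))$ with $\p_\nu n=0$, $\p_tn\in X'$ and $v:=n^{(\gamma+1)/2}\in V$ such that, along a subsequence and with $\mu=n^\gamma-\delta\Delta n$,
\begin{align}
&n_\sg,\,w_\sg\to n\ \text{ in }L^2(0,T;H^1(\Omega))\text{ and a.e.}, && \p_tn_\sg\rightharpoonup\p_tn\ \text{ in }X',\label{C1}\\
&v_\sg\to v\ \text{ and }\ \sqrt\sg\mu_\sg\to0\ \text{ in }L^2(\Omega_T), && \nabla v_\sg\rightharpoonup\nabla v,\ \ \Delta w_\sg\rightharpoonup\Delta n\ \text{ in }L^2(\Omega_T),\label{C2}\\
&w_\sg^\gamma\to n^\gamma\ \text{ in }L^m(\Omega_T), && \mu_\sg\rightharpoonup\mu\ \text{ in }L^m(\Omega_T).\label{C3}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{B2} and the Aubin-Lions lemma, a subsequence of $n_\sg$ converges to some $n\ge0$ in $L^2(\Omega_T)$. By \eqref{B1}, $n_\sg-w_\sg=\frac\sg\delta\mu_\sg\to0$ in $L^2(0,T;H^1(\Omega))$. Thus $w_\sg\to n$ in $L^2(\Omega_T)$, and we may assume that both convergences also hold a.e. The bounds \eqref{B1}--\eqref{B2} then give the regularity of $n$ and $v$, the condition $\p_\nu n=0$, and the weak convergences in \eqref{C1}--\eqref{C2}. The strong convergence of the gradients follows from
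\[
\int_{\Omega_T}|\nabla(w_\sg-n)|^2=-\int_{\Omega_T}(w_\sg-n)\Delta(w_\sg-n)\to0 .
\]
By \eqref{vitali}, $v_\sg\to v$ in $L^2(\Omega_T)$. Hence $w_\sg^\gamma=v_\sg^{2/m}\to n^\gamma$ in $L^m(\Omega_T)$, and \eqref{C3} follows from \eqref{RCH2} because $m<2$. In particular $\mu_\sg$ is bounded in $L^m(\Omega_T)$, so $\sqrt\sg\mu_\sg\to0$ in measure, and then in $L^2(\Omega_T)$ by \eqref{vitali}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
We pass to the limit in \eqref{weakX}, for $\chi\in L^\infty(0,T;W^{2,\infty}(\Omega))$ with $\p_\nu\chi=0$.

\medskip\noindent\textit{Step 1: The source term.}
Set $\theta_\sg=\min(n_\sg,1)$ and $\psi_\sg=\theta_\sg\tanh\mu_\sg$. Since $\theta_\sg\le\sqrt{n_\sg}$, we have
\[
|\psi_\sg|\le1,\qquad |\nabla\psi_\sg|\le|\nabla n_\sg|+\sqrt{n_\sg}\,|\nabla\mu_\sg| ,
\]
so $\nabla\psi_\sg$ is bounded in $L^2(\Omega_T)$ by \eqref{B1}--\eqref{B2}. We multiply $\mu_\sg-\mu=w_\sg^\gamma-n^\gamma-\delta\Delta(w_\sg-n)$ by $\psi_\sg$ and integrate by parts. By \eqref{C1} and \eqref{C3},
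\[
\int_{\Omega_T}(\mu_\sg-\mu)\,\theta_\sg\tanh\mu_\sg=\int_{\Omega_T}(w_\sg^\gamma-n^\gamma)\psi_\sg+\delta\nabla(w_\sg-n)\cdot\nabla\psi_\sg\;\longrightarrow\;0 .
\]
Also $\int_{\Omega_T}(\mu_\sg-\mu)\,\theta_\sg\tanh\mu\to0$, because $\mu_\sg-\mu\rightharpoonup0$ in $L^m(\Omega_T)$ while $\theta_\sg\tanh\mu$ converges strongly in the dual space $L^{\gamma+1}(\Omega_T)$ by dominated convergence. Subtracting, we find
\begin{equation}\label{key}
\int_{\Omega_T}\min(n_\sg,1)\,(\mu_\sg-\mu)(\tanh\mu_\sg-\tanh\mu)\;\longrightarrow\;0 .
\end{equation}
The integrand is nonnegative, so it tends to zero a.e.\ along a subsequence. For fixed $a\in\R$, the function $b\mapsto(b-a)(\tanh b-\tanh a)$ has a positive lower bound outside any neighborhood of $a$. Since $n_\sg\to n$ a.e., we conclude that $\mu_\sg\to\mu$ a.e.\ in $\{n>0\}$. This completes the proof of (i). As $G$ is continuous and bounded, \eqref{C1} and dominated convergence give
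\[
n_\sg G(\mu_\sg)-nG(\mu)=(n_\sg-n)G(\mu_\sg)+n\big(G(\mu_\sg)-G(\mu)\big)\to0\quad\text{in }L^2(\Omega_T).
\]

\medskip\noindent\textit{Step 2: The flux.}
We insert $n_\sg=w_\sg+\frac\sg\delta\mu_\sg$ and integrate the first part by parts:
\[
-\int_{\Omega_T}n_\sg\nabla\mu_\sg\cdot\nabla\chi=\int_{\Omega_T}\mu_\sg\Div(w_\sg\nabla\chi)-\frac1\delta\int_{\Omega_T}(\sqrt\sg\mu_\sg)(\sqrt\sg\nabla\mu_\sg)\cdot\nabla\chi .
\]
The last integral tends to zero by \eqref{B1} and \eqref{C2}. For the other one, the chain rule gives $w_\sg^\gamma\nabla w_\sg=\frac2{\gamma+1}v_\sg\nabla v_\sg$ (apply it to $\min(w_\sg,k)$ and let $k\to\infty$), so that
\begin{equation}\label{flux}
\mu_\sg\Div(w_\sg\nabla\chi)=v_\sg\Big(\frac{2}{\gamma+1}\nabla v_\sg\cdot\nabla\chi+v_\sg\Delta\chi\Big)-\delta\,\Delta w_\sg\,\Div(w_\sg\nabla\chi).
\end{equation}
By \eqref{C1}--\eqref{C2}, each of the two products on the right has one factor that converges strongly and one that converges weakly in $L^2(\Omega_T)$. The same chain rule shows that $\mu n=v^2-\delta n\Delta n$ and $\mu\nabla n=\frac2{\gamma+1}v\nabla v-\delta\Delta n\nabla n$ are integrable, and that \eqref{flux} holds with $(n,v,\mu)$ in place of $(w_\sg,v_\sg,\mu_\sg)$. Therefore
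\[
-\int_{\Omega_T}n_\sg\nabla\mu_\sg\cdot\nabla\chi\;\longrightarrow\;\int_{\Omega_T}\mu\Div(n\nabla\chi).
\]
With Step 1 and \eqref{C1}, this proves \eqref{W1}. The linear identity \eqref{W0} passes to the limit by \eqref{C1}.

\medskip\noindent\textit{Step 3: The other weak forms and the regularity of $\mu$.}
Since $\p_\nu\chi=\p_\nu n=0$, we have for a.e.\ $t$
\begin{gather*}
\int_\Omega2v\nabla v\cdot\nabla\chi=-\int_\Omega n^{\gamma+1}\Delta\chi,\\
-\int_\Omega\Delta n\,\nabla n\cdot\nabla\chi=\int_\Omega\nabla n\cdot\nabla(\nabla n\cdot\nabla\chi)=\int_\Omega D^2\chi\nabla n\cdot\nabla n-\frac12|\nabla n|^2\Delta\chi .
\end{gather*}
The first identity turns \eqref{W1} into \eqref{W2}, and the second turns \eqref{W2} into \eqref{W3}. This proves (iii).

Finally, $n^\gamma=v^{2/m}$ with $v\in V$. Hence $n^\gamma\in L^\infty(0,T;L^m(\Omega))$ and, by Sobolev's embedding, $n^\gamma\in L^m(0,T;L^p(\Omega))$ for $p=\frac{dm}{d-2}$ if $d\ge3$ and for every finite $p$ if $d\le2$. Since $\Delta n\in L^2(\Omega_T)$ and $m,q\le2$, the potential $\mu=n^\gamma-\delta\Delta n$ has the regularity stated in (ii).
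\end{proof}

\end{document}
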